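\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[A Mass Formula for the Alternating Groups]
{Extensions of Local Fields with Prescribed Discriminant and a Mass
Formula for the Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field with residue field
${\mathbb F}_q$. Krasner counted the extensions of $F$ with given
degree and discriminant exponent, and the mass formulas of Serre and
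Bhargava give a weighted count of the homomorphisms from the absolute
Galois group of $F$ to $S_n$. We count the extensions for which the
square class of the discriminant is prescribed as well. There is no
restriction on the degree or on $F$; the main case is that of residue
characteristic $2$. This gives a mass formula for every alternating
group $A_n$ at every place, tame or wild. In characteristic $2$ we
deduce a closed generating function for the stringy point counts of
the varieties ${\mathbb A}^n/A_n$. Their stringy Euler numbers turn out
to grow exponentially with $n$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{intro}

Let $F$ be a nonarchimedean local field whose residue field
${\mathbb F}_q$ has characteristic $p$, let $F^{\rm sep}$ be a separable
closure of $F$, and put $G_F=\text{Gal}(F^{\rm sep}/F)$. Write $d(E/F)$
for the discriminant exponent of an \'etale $F$-algebra $E$. For a
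totally ramified extension $L/F$ of degree $n$, put
$c(L/F)=d(L/F)-n+1$. Let $\cE(F,n,c)$ be the set of all such
$L\subset F^{\rm sep}$ with $c(L/F)=c$. Krasner \cite{Kra} found the
size of this set, and Serre \cite{Ser1} proved that
$\sum_c|\cE(F,n,c)|\,q^{-c}=n$. Bhargava \cite{Bha} passed from fields
to \'etale algebras. In the form given to it by Kedlaya \cite{Ked}, his
formula is
\begin{equation} \label{Bhargava}
\frac1{n!}\sum_{\rho:G_F\to S_n}q^{-d(\rho)}
=\sum_{k=0}^{n-1}P(n,n-k)\,q^{-k},
\end{equation}
where $d(\rho)$ is the discriminant exponent of the \'etale algebra
defined by $\rho$, and $P(n,j)$ is the number of partitions of $n$ into
$j$ parts. What takes the place of (\ref{Bhargava}) for the alternating
group? That is, for $n\ge2$, what is
\begin{equation} \label{mass}
\fM(F,n;T)=\frac1{|A_n|}\sum_{\rho:G_F\to A_n}T^{d(\rho)}\,?
\end{equation}

Let $\delta_{E/F}:G_F\to\{\pm1\}$ be the sign of the action of $G_F$ on
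$\text{Hom}_F(E,F^{\rm sep})$. If $\text{char}\,F\ne2$, this character
carries the same information as the class of the discriminant of $E$ in
$V_F=F^\times/(F^\times)^2$. To evaluate (\ref{mass}) one has to refine
Krasner's count to the numbers
\begin{equation}
\fN(F,n,c;\delta)=|\{L\in\cE(F,n,c):\delta_{L/F}=\delta\}|.
\end{equation}

For $p>n$ all ramification is tame, and (\ref{mass}) is a sum over
conjugacy classes \cite{Ked}. In the wild case, Dalawat \cite{Dal2}
refined Serre's formula by Galois group in degree $p$. Monnet
\cite{Mon}, building on work of Tunnell and of Wei and Ji, counted the
totally ramified quartic extensions of a finite extension of
${\mathbb Q}_2$ by Galois group and discriminant exponent; this settles
$n=4$ for those fields. The refinements of Krasner's formula by Sinclair
\cite{Sin} hold in all degrees, but they concern the ramification
polygon and its residual polynomials. We know of no earlier formula for
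$\fN(F,n,c;\delta)$ or $\fM(F,n;T)$ with $p=2$ and $n$ arbitrary.

We compute $\fN(F,n,c;\delta)$ and $\fM(F,n;T)$ in all cases
(Theorems~\ref{main1}, \ref{main2} and \ref{main3}). By class field
theory we regard $\delta_{E/F}$ as a character of the compact group
$V_F$, and we work with the sums
\begin{equation}
N_F(n,c;a)=\frac1n\sum_{L\in\cE(F,n,c)}\delta_{L/F}(a),\qquad
N_F(n,c)=N_F(n,c;1).
\end{equation}
If $da$ is the Haar measure of total mass $1$, then
\begin{equation} \label{invert}
\fN(F,n,c;\delta)=n\int_{V_F}N_F(n,c;a)\,\delta(a)\,da.
\end{equation}
The hard case is that in which $p=2$ and $n$ is even. Apart from one
family of exceptions, a field $L$ with $\delta_{L/F}\ne1$ then has
exactly one subfield $M$ of index $2$. We sum over the towers $L/M/F$
and evaluate the sum over the top step by class field theory, a
technique used by Hou and Keating \cite{HK} to count isomorphism classes
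and by Monnet in degree $4$. The outcome depends on how close $a$ is to
a square in $M$. In mixed characteristic the ramification of $M/F$ does
not determine this, and our main step (Proposition~\ref{key}) is an
exact computation of the resulting average over $M$.

The value of (\ref{mass}) at $T=q^{-1/2}$ is of interest for two
reasons. First, it is the local mass in the constant predicted for the
number of $A_n$-fields of degree $n$ and bounded discriminant. Loughran
and Santens \cite{LS} evaluate such masses for all groups at the tame
places, and they single out the wild places as an open problem. Our
formulas supply the wild masses for the alternating groups. Second, by
the wild McKay correspondence it gives the stringy point count of
${\mathbb A}^n/A_n$. In characteristic $2$ the case $n=4$ was treated by
Fan \cite{Fan}, who constructed a crepant resolution.
Theorem~\ref{main4} gives the answer for all $n$.

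Section~\ref{etale} expresses $\fM(F,n;T)$ in terms of the sums
$N_F(n,c;a)$, and Section~\ref{prep} recalls what we need about
Eisenstein polynomials and square classes. Section~\ref{odd} disposes of
the cases in which $p$ or $n$ is odd. For $p=2$ and $n$ even,
Section~\ref{even} reduces the problem to two quantities $\fS$ and
$\fT$. These are evaluated in Sections~\ref{S} and \ref{T}, and the
general formulas follow in Section~\ref{conclude}. In
Section~\ref{char2} we sum them in closed form for
$\text{char}\,F=2$.

All extensions are finite and contained in $F^{\rm sep}$, and all
subfields of an extension of $F$ are understood to contain $F$. For a
local field $M$ we write $\nu_M$ for the normalized valuation and
$U_i$ or $U_i(M)$, $i\ge1$, for the higher unit groups. We put
$e_M=\nu_M(p)$ and $e=e_F$. Thus $e=\infty$ in characteristic $p$, and we
agree that $0\cdot\infty=0$. We fix a uniformizer $t$ of $F$ and
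identify ${\mathbb F}_q$ with the set of Teichm\"uller representatives.
The unramified extension of $F$ of degree $f$ is $F_f$. The quadratic
Hilbert symbol is $(\,,\,)_F$, the Jacobi symbol is $(\frac qn)$, and
$\nu_p$ is the $p$-adic valuation on ${\mathbb Z}$. The coefficient of
$X^n$ in a series $\Lambda$ is $[X^n]\Lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\'Etale Algebras and Alternating Groups} \label{etale}

The following lemma is standard.

\begin{lem} \label{tower}
Let $F\subset M\subset L$ and $a\in F^\times$. Then
\begin{equation} \label{deltatower}
\delta_{L/F}(a)=\delta_{L/M}(a)\,\delta_{M/F}(a)^{[L:M]}.
\end{equation}
If $L/F$ is totally ramified then $c(L/F)=c(L/M)+[L:M]\,c(M/F)$.
\end{lem}

\begin{proof}
For a representation $\rho$ of $G_M$, the determinant of the induced
representation of $G_F$ is $\delta_{M/F}^{\dim\rho}$ times the composite
of $\det\rho$ with the transfer \cite[Proposition~1.2]{Del}. Under class
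field theory the transfer corresponds to the inclusion
$F^\times\subset M^\times$. Taking for $\rho$ the permutation
representation attached to $L/M$ gives (\ref{deltatower}). The last
assertion is the tower formula for discriminants.
\end{proof}

For $a\in F^\times$ define formal power series
\begin{align}
Z_F(n;a;T)&=\sum_cN_F(n,c;a)\,T^{c+n-1}, \label{Z}\\
\Lambda(a;T)&=\exp\biggl(\sum_{n\ge1}\sum_{f\ge1}
\frac{(-1)^{n(f-1)\nu_F(a)}}f\,Z_{F_f}(n;a;T^f)\,X^{nf}\biggr).
\label{Lambda}
\end{align}
The passage from fields to algebras is by the exponential formula, as in
\cite{Ked}.

\begin{prop} \label{exp}
For every character $\delta$ of $V_F$ we have
\begin{equation} \label{algebras}
\sum_E\frac{T^{d(E/F)}}{|\Aut(E/F)|}
=\int_{V_F}\delta(a)\,[X^n]\Lambda(a;T)\,da,
\end{equation}
where $E$ runs over the isomorphism classes of \'etale $F$-algebras of
degree $n$ with $\delta_{E/F}=\delta$. In particular, for $n\ge2$,
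\begin{equation} \label{Mint}
\fM(F,n;T)=2\int_{V_F}[X^n]\Lambda(a;T)\,da.
\end{equation}
\end{prop}

\begin{proof}
Put $g(E)=\delta_{E/F}(a)T^{d(E/F)}X^{[E:F]}$. This is multiplicative
for direct products. Hence the sum of $g(E)/|\Aut(E/F)|$ over all
isomorphism classes of \'etale algebras is the exponential of the same
sum over fields. The latter equals
$\sum_{L\subset F^{\rm sep}}g(L)/[L:F]$. A field $L$ with residue degree
$f$ and ramification index $n$ is a totally ramified extension of $F_f$.
It satisfies $d(L/F)=f\,d(L/F_f)$, and (\ref{deltatower}) gives
$\delta_{L/F}(a)=(-1)^{n(f-1)\nu_F(a)}\delta_{L/F_f}(a)$. So the sum over
all algebras is $\Lambda(a;T)$, and (\ref{algebras}) follows from the
orthogonality of characters. Finally, $E$ arises from $n!/|\Aut(E/F)|$
homomorphisms $G_F\to S_n$, and these take values in $A_n$ exactly when
$\delta_{E/F}=1$.
\end{proof}

The permutation action of $A_n$ on ${\mathbb A}^n$ has no
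pseudo-reflections. Yasuda's wild McKay correspondence \cite{Yas},
combined with the computation of the weight function of a permutation
representation in \cite{WY}, therefore gives the stringy point count of
the quotient over the ring of integers of $F$:
\begin{equation} \label{McKay}
\sharp_{\rm st}({\mathbb A}^n/A_n)=q^n\,\fM(F,n;q^{-1/2}).
\end{equation}
We use (\ref{McKay}) only to interpret the results of
Section~\ref{char2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory Results about Local Fields} \label{prep}

Give the set of Eisenstein polynomials
\begin{equation}
\Phi=X^n+\phi_1X^{n-1}+\dots+\phi_n
\end{equation}
over $F$ the Haar measure of total mass $1$, and write ${\bf P}$ and
${\bf E}$ for probability and expectation. Serre \cite{Ser1} showed that
$\Phi$ is separable with probability $1$, and that for each totally
ramified $L/F$ of degree $n$ the probability that $F[X]/(\Phi)\cong L$
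is $q^{-c(L/F)}/|\Aut(L/F)|$. Write $c(\Phi)$ for the invariant $c$ of
$F[X]/(\Phi)$. Then
\begin{equation} \label{Serre}
N_F(n,c)=q^c\,{\bf P}(c(\Phi)=c),\qquad
\frac1n\sum_{L\in\cE(F,n,c)}g(L)=N_F(n,c)\,{\bf E}(g\mid c(\Phi)=c)
\end{equation}
for every function $g$ of the isomorphism class of $L$.

Expand the coefficients of $\Phi$ as
\begin{equation} \label{digits}
\phi_k=\sum_{v\ge1}\alpha_{nv-k}\,t^v,\qquad\alpha_i\in{\mathbb F}_q.
\end{equation}
Each index $i\ge0$ occurs exactly once. The digits $\alpha_i$ are
independent; $\alpha_0$ is uniformly distributed in
${\mathbb F}_q^\times$, and the others are uniformly distributed in
${\mathbb F}_q$. Put $s=\nu_p(n)$ and $r(i)=\min\{\nu_p(i),s\}$, and
define
\begin{equation} \label{indices}
\iota_k=n\nu_F(\phi_k)-k,\qquad
I_j=\min_{r(k)=j}\iota_k=\min\{i:r(i)=j,\ \alpha_i\ne0\}
\end{equation}
for $1\le k\le n$ and $0\le j\le s$. We have $\iota_n=I_s=0$, and
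$\iota_k>0$ for $k<n$. The $I_j$ are a variant of the indices of
inseparability of Fried and Heiermann \cite{Hei}. They depend on
disjoint sets of digits, and so they are independent.

Call an integer $c$ {\it admissible} for $n$ if $r(c)ne\le c\le sne$.
Part (ii) of the next proposition is Krasner's formula.

\begin{prop} \label{Krasner}
The set $\cE(F,n,c)$ is empty unless $c$ is admissible. Suppose that $c$
is admissible, and put $y_j=\max\{0,c-jne\}$ for $0\le j\le s$.
\smallskip

(i) We have $c(\Phi)=c$ if and only if $I_{r(c)}=y_{r(c)}$ and $I_j>y_j$
for all $j<s$ with $j\ne r(c)$. \smallskip

(ii) If $\kappa$ is the number of admissible integers less than $c$,
then
\begin{equation} \label{Nnc}
N_F(n,c)=
\begin{cases}
(q-1)q^{c-\kappa-1}&\text{if }c<sne,\\
q^{c-\kappa}&\text{if }c=sne.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\pi$ be a root of $\Phi$. Subtracting $n\Phi(\pi)=0$ from
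$\pi\Phi'(\pi)$ gives
\begin{equation} \label{derivative}
\pi\Phi'(\pi)=-\sum_{k=1}^nk\phi_k\pi^{n-k}.
\end{equation}
The nonzero terms have valuations which are distinct modulo $n$. Hence
\begin{equation} \label{cmin}
c(\Phi)=\min_k\,(\iota_k+n\nu_F(k))=\min_{0\le j\le s}(I_j+jne).
\end{equation}
When $I_j+jne$ is finite we have $r(I_j+jne)=j$. This proves the first
assertion and (i). The conditions in (i) require the vanishing of the
digits $\alpha_i$ with $r(i)<s$ and $i+r(i)ne<c$. The map
$i\mapsto i+r(i)ne$ matches these with the admissible integers less than
$c$. If $c<sne$, one further digit with positive index is required to be
nonzero. Now (ii) follows from (\ref{Serre}).
\end{proof}

In the rest of this section $p=2$, and $M$ is a local field with residue
field ${\mathbb F}_q$. Let $\bar U_0=V_M$, and for $i\ge1$ let $\bar U_i$
be the image of $U_i$ in $V_M$. The {\it level} of $a\in M^\times$ is
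$\ell_M(a)=\sup\{i:a\in\bar U_i\}$. We use the following classical facts
(see \cite{Dal1}, \cite{FV}, \cite{Ser2}). \smallskip

(a) The group $\bar U_i/\bar U_{i+1}$ is isomorphic to $U_i/U_{i+1}$ if
$i<2e_M$ is odd. It has order $2$ if $i=0$ or $i=2e_M$, and is trivial
otherwise. The elements of level $0$ are those of odd valuation, and the
elements of level $\infty$ are the squares. \smallskip

(b) The map $L\mapsto\delta_{L/M}$ is a bijection from $\cE(M,2,b)$ to
the set of characters of $V_M$ which are trivial on $\bar U_{b+1}$ but
not on $\bar U_b$. \smallskip

(c) Let $\text{char}\,M=0$. If $\ell_M(a)<2e_M$, then $M(\sqrt a)$
belongs to $\cE(M,2,2e_M-\ell_M(a))$. If $\ell_M(a)=2e_M$, then
$M(\sqrt a)$ is the unramified quadratic extension of $M$. \smallskip

For $z\in{\mathbb Z}\cup\{\pm\infty\}$ put
\begin{equation} \label{omega}
\omega(z)=
\begin{cases}
1&\text{if }z>0,\\
-1/(q-1)&\text{if }z=0,\\
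0&\text{if }z<0.
\end{cases}
\end{equation}

\begin{lem} \label{quadratic}
Let $a\in M^\times$. If $b$ is odd and $0<b<2e_M$ then
\begin{equation}
N_M(2,b;a)=(q-1)q^{(b-1)/2}\,\omega(\ell_M(a)-b).
\end{equation}
If $\text{\rm char}\,M=0$ then $N_M(2,2e_M;a)$ equals $q^{e_M}$,
$-q^{e_M}$ or $0$, according as $\ell_M(a)$ is $\infty$, $2e_M$, or less
than $2e_M$.
\end{lem}

\begin{proof}
The sum of $\chi(a)$ over the characters $\chi$ of $V_M/\bar U_i$ is
$[V_M:\bar U_i]$ if $\ell_M(a)\ge i$, and is $0$ otherwise. By (b),
$2N_M(2,b;a)$ is the difference of these sums for $i=b+1$ and $i=b$. The
indices are given by (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cases $p\ne2$ and $2\nmid n$} \label{odd}

These cases are elementary, and we include them for completeness. When
$p\ne2$ we have $\delta_{L/F}(a)=(a,D)_F$, where $D\in V_F$ is the
discriminant of $L/F$. So the next theorem, together with (\ref{Nnc}),
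gives both $\fN(F,n,c;\delta)$ and $N_F(n,c;a)$.

\begin{thm} \label{main1}
Let $c$ be admissible for $n$. \smallskip

(i) If $p\ne2$, $n$ is even and $c$ is odd, then every field in
$\cE(F,n,c)$ has discriminant $(-1)^{n/2}$ in $V_F$. \smallskip

(ii) If $p\ne2$, $n$ is odd and $n\mid c$, then every field in
$\cE(F,n,c)$ has discriminant $(-1)^{(n-1)/2}n$ in $V_F$. \smallskip

(iii) In all other cases with $p\ne2$, each of the two classes in $V_F$
with valuation congruent to $c+n-1$ modulo $2$ is the discriminant of
half of the fields in $\cE(F,n,c)$. \smallskip

(iv) If $p=2$ and $n$ is odd, then $c=0$ and
$N_F(n,0;a)=(\frac qn)^{\nu_F(a)}$.
\end{thm}

\begin{proof}
Let $p\ne2$ and $c(\Phi)=c$. The dominant term in (\ref{derivative}) is
the one with $k\equiv-c\pmod n$. Principal units are squares, and the
norm of $\pi$ is $(-1)^n\phi_n$. So the class of the discriminant is
\begin{equation}
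(-1)^{n(n-1)/2}\,(-k\phi_k)^n\,\bigl((-1)^n\phi_n\bigr)^{n-k-1}.
\end{equation}
If $n$ is even this is $(-1)^{n/2}\phi_n^{c+1}$. If $n$ is odd and $k=n$
it is $(-1)^{(n-1)/2}n$. If $n$ is odd and $k<n$ it is $\phi_k$ times a
class which depends only on $n$, $k$ and $\phi_n$. By
Proposition~\ref{Krasner}(i), conditionally on $c(\Phi)=c$ the leading
digit of $\phi_n$ is uniform in ${\mathbb F}_q^\times$, and for $k<n$
the leading digit of $\phi_k$ is uniform in ${\mathbb F}_q^\times$ and
independent of it. Now (i)--(iii) follow from (\ref{Serre}).

In (iv) the extensions are tame, so there are $n$ of them and each is
generated by an $n$th root of a uniformizer. Index the conjugates of
this root by ${\mathbb Z}/n{\mathbb Z}$. Inertia acts by translations,
which are even permutations. A Frobenius element acts by a translation
composed with multiplication by $q$, and the sign of the latter is
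$(\frac qn)$ by the lemma of Zolotarev and Frobenius.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case $p=2$, $2\mid n$} \label{even}

In this section and the next two, $p=2$ and $n=2m$. Let $L/F$ be totally
ramified of degree $n$, and let $L_0/F$ be its maximal tame
subextension. Call $L$ {\it exceptional} if $[L:L_0]=4$ and the normal
closure of $L/L_0$ has Galois group $S_4$.

\begin{lem} \label{index2}
(i) If $L$ is exceptional, then $L$ has no subfield of index $2$, and
$\delta_{L/F}(a)=(-1)^{\nu_F(a)}$. \smallskip

(ii) If $L$ is not exceptional and $\delta_{L/F}\ne1$, then $L$ has
exactly one subfield of index $2$.
\end{lem}

\begin{proof}
By (\ref{deltatower}), if $K$ is a subfield of even index in $L$ then
\begin{equation} \label{top}
\delta_{L/F}(a)=\delta_{L/K}(a)\qquad\text{for all }a\in F^\times.
\end{equation}
Suppose that $[L:K]=4$ and that the normal closure of $L/K$ has group
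$S_4$. The inertia group is normal with cyclic quotient, and it has a
normal Sylow $2$-subgroup. Hence it is $A_4$, and $\delta_{L/K}$ is the
unramified quadratic character. Thus
\begin{equation} \label{S4}
\delta_{L/F}(a)=(-1)^{[K:F]\nu_F(a)}.
\end{equation}
Taking $K=L_0$ gives the formula in (i). A subfield of index $2$ in $L$
would contain $L_0$, which is impossible because $S_4$ is primitive.

Now let $\delta_{L/F}\ne1$. Suppose that $L$ has two subfields of index
$2$, so that $\Aut(L/F)$ has two involutions. This group is the Galois
group of a totally ramified extension, so its Sylow $2$-subgroup is
normal and contains every involution. A central involution of the Sylow
subgroup and any other involution generate a four-group. Its fixed field
$K$ has $\delta_{L/K}=1$, which contradicts (\ref{top}).

Suppose that $L$ has no subfield of index $2$. Choose $K$ maximal with
$L_0\subset K\subsetneq L$. Then $[L:K]=2^k$ with $k\ge2$. The Galois
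group of the normal closure of $L/K$ is solvable and primitive, so it
lies in $\text{AGL}_k({\mathbb F}_2)$. By (\ref{top}) it contains an odd
permutation. Since $\text{AGL}_k({\mathbb F}_2)$ is perfect for $k\ge3$,
we must have $k=2$, and the group is $S_4$. By (\ref{S4}) the degree
$[K:F]$ is odd. So $K=L_0$ and $L$ is exceptional.
\end{proof}

Define
\begin{align}
\fS(n,c)&=\frac1n\,|\{L\in\cE(F,n,c):L\text{ is exceptional}\}|,\\
\fT(n,c;a)&=\sum_{2c'+b=c}\ \frac1m\sum_{M\in\cE(F,m,c')}
\bigl(N_M(2,b)-N_M(2,b;a)\bigr). \label{Tdef}
\end{align}

\begin{prop} \label{plan}
For all $a\in F^\times$ we have
\begin{equation}
N_F(n,c;a)=N_F(n,c)-\fT(n,c;a)-\bigl(1-(-1)^{\nu_F(a)}\bigr)\fS(n,c).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{tower}, $n\fT(n,c;a)$ is the sum of $1-\delta_{L/F}(a)$
over the pairs $M\subset L$ with $L\in\cE(F,n,c)$ and $[L:M]=2$. By
Lemma~\ref{index2}, each $L$ with a nonzero summand occurs exactly once,
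except that the exceptional fields do not occur.
\end{proof}

When $c$ is even, a symmetry gives the answer directly.

\begin{prop} \label{ceven}
If $c$ is even and $\ell_F(a)<2e$, then $N_F(n,c;a)=0$.
\end{prop}

\begin{proof}
We may assume that $c$ is admissible, and hence that
$\text{char}\,F=0$. Each $L\in\cE(F,n,c)$ has odd discriminant exponent,
so $\delta_{L/F}$ is ramified. By Lemma~\ref{index2}, $L$ has a unique
subfield $M$ of index $2$. Since $c(L/M)$ is even, it equals $2e_M$.
Let $\Delta\in F^\times$ have level $2e$; by (c) it has level $2e_M$ in
$M$. By Lemma~\ref{quadratic}, $N_F(n,c;a)$ is $q^{me}/m$ times the
difference between the number of $M\in\cE(F,m,c/2-me)$ which contain
$F(\sqrt a)$ and the number which contain $F(\sqrt{a\Delta})$. By (c)
these two quadratic extensions are ramified and have the same
discriminant exponent. The two numbers are therefore equal, by
Lemma~\ref{tower} and Proposition~\ref{Krasner}.
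\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determination of $\fS(n,c)$} \label{S}

In characteristic $0$ the following count is due to Monnet
\cite[Theorem~1.2]{Mon}. We give a proof, by the same Newton polygon
method, which also covers characteristic $2$.

\begin{prop} \label{Sformula}
If $4\parallel n$, $q\equiv2\pmod3$, $\gcd(c,6)=1$ and $0<c<3ne/2$, then
\begin{equation}
\fS(n,c)=(q-1)q^{\lfloor c/3\rfloor}.
\end{equation}
In all other cases $\fS(n,c)=0$.
\end{prop}

\begin{proof}
We may assume $4\parallel n$. There are $n/4$ choices for $L_0$, and
each has $e_{L_0}=ne/4$ and $c(L/L_0)=c(L/F)$. So it suffices to treat
$n=4$. Let $L=F(\pi)$, where $\Phi(\pi)=0$ and $c(\Phi)=c$. Let $G$ be
the Galois group of $\Phi$ and $G_0$ its inertia group. If $G=S_4$ then
$G_0=A_4$, as we saw above. If $G_0=A_4$, then Frobenius acts on the
tame quotient of $G_0$, which has order $3$, by the $q$th power. Thus
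$G=S_4$ if and only if $G_0=A_4$ and $q\equiv2\pmod3$.

As $\pi'$ runs over the other roots of $\Phi$, the elements
$\pi'/\pi-1$ are the roots of
\begin{equation} \label{cubic}
X^3+\Bigl(4+\frac{\phi_1}\pi\Bigr)X^2+
\Bigl(6+\frac{3\phi_1}\pi+\frac{\phi_2}{\pi^2}\Bigr)X+
\frac{\Phi'(\pi)}{\pi^3}.
\end{equation}
The constant term has valuation $c$ in $L$, and $4$ and $\phi_1/\pi$
have valuation at least $c$. Hence the Newton polygon of (\ref{cubic})
is a single segment if and only if
\begin{equation} \label{segment}
\min\{4e,I_1\}\ge2c/3.
\end{equation}

We claim that $G_0=A_4$ if and only if (\ref{segment}) holds and
$3\nmid c$. If these conditions hold, then $3$ divides the order of the
transitive group $G_0\ne S_4$, and so $G_0=A_4$. Conversely, let
$G_0=A_4$. By double transitivity all differences of roots of $\Phi$
have the same valuation, which gives (\ref{segment}). If $3\mid c$, the
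three units $(\pi'-\pi)/\pi^{1+c/3}$ would have distinct residues and
would be permuted transitively by the stabilizer of $\pi$ in $G_0$. This
is impossible, and the claim follows.

If $c$ is even then $c=\min\{4e,I_1\}+4e$ by (\ref{cmin}), and
(\ref{segment}) fails. If $\gcd(c,6)=1$, then $c(\Phi)=c$ and
(\ref{segment}) hold together exactly when $c<6e$, $I_0=c$ and
$I_1>2c/3$. The last two conditions have probability
$(q-1)q^{-(c+1)/2}\cdot q^{-\lfloor(c+3)/6\rfloor}$. By (\ref{Serre}) we
multiply this by $q^c$, and obtain $(q-1)q^{\lfloor c/3\rfloor}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determination of $\fT(n,c;a)$} \label{T}

By Lemma~\ref{quadratic} we need the average of $\omega(\ell_M(a)-b)$
over $M\in\cE(F,m,c')$. In this section the notation of
Section~\ref{prep} refers to a random Eisenstein polynomial $\Phi$ of
degree $m$. In particular $s=\nu_2(m)$ and $r(i)=\min\{\nu_2(i),s\}$.
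Let $\pi=\pi_1,\dots,\pi_m$ be the roots of $\Phi$, and put $M=F(\pi)$.

For $h\ge1$ there are polynomials $P_{l,h}$ with integer coefficients
such that
\begin{equation} \label{norm}
\Nm_{M/F}(1-\theta\pi^h)=\prod_{i=1}^m(1-\theta\pi_i^h)
=1+\sum_{l=1}^m\theta^lP_{l,h}(\phi_1,\dots,\phi_m)
\end{equation}
for $\theta\in F$. Every monomial $\phi_{k_1}\cdots\phi_{k_g}$ in
$P_{l,h}$ has $k_1+\dots+k_g=lh$, and therefore
\begin{equation} \label{monomial}
m\,\nu_F(\phi_{k_1}\cdots\phi_{k_g})=lh+\iota_{k_1}+\dots+\iota_{k_g}.
\end{equation}
Keating \cite{Kea} used estimates of this kind to relate symmetric
functions to indices of inseparability, and Pagano \cite{Pag} studied
the unit filtration of a random totally ramified extension. We shall
need one coefficient of $P_{l,h}$ exactly.

\begin{lem} \label{coefficient}
Let $x$ be a positive odd integer, let $0\le j\le s$, and write
$2^jx=k+um$ with $1\le k\le m$. Then
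\begin{equation} \label{partial}
\frac{\partial P_{2^j,x}}{\partial\phi_k}(0,\dots,0,\phi_m)
=x(-\phi_m)^u.
\end{equation}
In particular, the coefficient of $\phi_k\phi_m^u$ in $P_{2^j,x}$ is
odd.
\end{lem}

\begin{proof}
Treat $\theta$ and the $\phi_i$ as indeterminates over ${\mathbb Q}$.
Put $S_v=\sum_i\pi_i^v$ and $R=\prod_i(1-\theta\pi_i^x)$. Then
\begin{equation}
\sum_{v\ge1}\frac{S_v}vY^v=-\log(1+\phi_1Y+\dots+\phi_mY^m),\qquad
\log R=-\sum_{l\ge1}\frac{S_{lx}}l\theta^l.
\end{equation}
At the point $\phi_1=\dots=\phi_{m-1}=0$, the first identity shows that
$S_v=0$ for $m\nmid v$, and that
$\partial S_v/\partial\phi_k=-v(-\phi_m)^u$ for $v=k+um$. Hence at this
point $R\equiv1\pmod{\theta^{2^s}}$. Moreover
$\partial\log R/\partial\phi_k$ has no constant term, and its
coefficient of $\theta^{2^j}$ is $x(-\phi_m)^u$. Since
$\partial R=R\,\partial\log R$, we obtain (\ref{partial}).
\end{proof}

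Fix $a\in F^\times$ of level $\ell<2e$ and an odd integer $b$ with
$0<b<2me$. For $0\le j\le s$ put
\begin{equation} \label{zj}
z_j=2^jb-m\ell-(2^{j+1}-2)me.
\end{equation}

\begin{prop} \label{key}
We have
\begin{equation} \label{product}
{\bf E}\bigl(\omega(\ell_M(a)-b)\bigm|I_0,\dots,I_s\bigr)
=\prod_{j=0}^s\omega(I_j-z_j).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\text{char}\,F=2$. By (a), the level of a nonsquare
$a$ is one more than the order of the differential $da/a$. It follows
that
\begin{equation} \label{level2}
\ell_M(a)=m(\ell-1)+d(M/F)+1=m\ell+c(M/F).
\end{equation}
Since $c(M/F)=I_0$, $z_0=b-m\ell$, and $z_j=-\infty$ for $j\ge1$, this
proves (\ref{product}).

Now let $\text{char}\,F=0$. If $\nu_M(a)$ is odd then $\ell=0$ and
$s=0$, and both sides of (\ref{product}) vanish. So we assume that
$\nu_M(a)$ is even. Put
\begin{equation}
\beta=2e-\ell,\qquad x=2me-b,\qquad\text{so that}\qquad
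z_j=m\beta-2^jx.
\end{equation}
Then $\beta\ge1$, and $x$ is odd and positive. Let $\chi=(a,\cdot\,)_F$.
By (b) and (c), $\chi$ is trivial on $U_{\beta+1}(F)$, and
$\psi(z)=\chi(1+zt^\beta)$ is a nontrivial additive character of
${\mathbb F}_q$. We have $(a,\cdot\,)_M=\chi\circ\Nm_{M/F}$. By (b) and
(c) again, for $i\ge1$ this character is trivial on $U_i(M)$ if and only
if $\ell_M(a)>2e_M-i$. In particular it is trivial on $U_{2e_M}(M)$.

For odd $h$ and $\theta\in{\mathbb F}_q$ put
$\chi_h(\theta)=\chi(\Nm_{M/F}(1-\theta\pi^h))$. By (a), the group
$\bar U_{x+1}$ is generated by $\bar U_{2e_M}$ and the elements
$1-\theta\pi^h$ with $h>x$ odd. Therefore
\begin{equation} \label{average}
\omega(\ell_M(a)-b)=
\begin{cases}
\displaystyle\frac1{q-1}\sum_{\theta\ne0}\chi_x(\theta)
&\text{if }\chi_h=1\text{ for all odd }h>x,\\[.3cm]
0&\text{otherwise}.
\end{cases}
\end{equation}
We distinguish two cases. \smallskip

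{\it Case 1: $I_j\ge z_j$ for all $j$.} Let $h\ge x$ be odd, and consider
a monomial of $P_{l,h}$. It has a factor $\phi_k$ with
$\nu_2(k)\le\nu_2(l)$. Put $j=r(k)$, so that $2^j\mid l$. By
(\ref{monomial}), $m$ times the valuation of the monomial is at least
\begin{equation}
lh+\iota_k\ge2^jx+I_j\ge m\beta.
\end{equation}
Equality holds throughout exactly when $h=x$, $l=2^j$, $I_j=z_j$, and
the monomial is $\phi_k\phi_m^{u}$ with $k$ and $u=u_j$ as in
Lemma~\ref{coefficient}. Hence $\chi_h=1$ for $h>x$. Putting
$J=\{j:I_j=z_j\}$, we get from Lemma~\ref{coefficient} that
\begin{equation}
\chi_x(\theta)=\prod_{j\in J}
\psi\bigl(\theta^{2^j}\alpha_{I_j}\alpha_0^{u_j}\bigr).
\end{equation}
Conditionally on $I_0,\dots,I_s$, the digits $\alpha_{I_j}$ are
independent and uniform in ${\mathbb F}_q^\times$. Fix $\theta\ne0$ and
$\alpha_0=\alpha_{I_s}$. Averaging over $\alpha_{I_j}$ replaces each
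factor with $j<s$ by $-1/(q-1)$. If $s\in J$, averaging over $\theta$
then does the same to the remaining factor. By (\ref{average}) the left
side of (\ref{product}) is $(-1/(q-1))^{|J|}$, as required. \smallskip

{\it Case 2: $I_j<z_j$ for some $j$.} Take the smallest such $j$, and put
$i=z_j$. Then $i>I_j\ge0$ and $r(i)=j$. So, conditionally on
$I_0,\dots,I_s$, the digit $\alpha_i$ is uniform in ${\mathbb F}_q$ and
independent of the other digits. We show that (\ref{average}) has mean
$0$ when this digit varies and the others are fixed.

Write $2^jx=k+um$ with $1\le k\le m$. Then $k\equiv-i\pmod m$, so
$\alpha_i$ is a digit of $\phi_k$, and $2^j\mid k$. Start from the
polynomial $\Phi$ with $\alpha_i=0$, and add
$\eta=\alpha_it^{(i+k)/m}$ to $\phi_k$. Let $h\ge x$ be odd. The change
in $P_{l,h}$ is an integer combination of terms
$\eta^v\phi_{k_1}\cdots\phi_{k_g}$ with $v\ge1$ and
$vk+k_1+\dots+k_g=lh$. For $\alpha_i\ne0$, $m$ times the valuation of
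such a term is
\begin{equation} \label{change}
lh+vi+\iota_{k_1}+\dots+\iota_{k_g}.
\end{equation}
If $2^j\nmid l$, then one of $k_1,\dots,k_g$ has $2$-adic valuation
$j'\le\nu_2(l)<j$. By the minimality of $j$, (\ref{change}) is at least
$2^{j'}x+i+I_{j'}\ge m\beta+i>m\beta$. If $2^j\mid l$, then
(\ref{change}) is at least $2^jx+i=m\beta$, with equality only when
$h=x$, $l=2^j$, $v=1$ and $k_1=\dots=k_g=m$. By (\ref{partial}), the
terms with equality contribute $x(-\phi_m)^u\eta$ to $P_{2^j,x}$.

The norms (\ref{norm}) are principal units. It follows that $\chi_h$ is
independent of $\alpha_i$ for $h>x$, while $\chi_x(\theta)$ is its value
at $\alpha_i=0$ multiplied by $\psi(\theta^{2^j}\alpha_i\alpha_0^u)$.
For $\theta\ne0$ this factor has mean $0$ as $\alpha_i$ runs over
${\mathbb F}_q$. Thus both sides of (\ref{product}) vanish.
\end{proof}

For $c'$ admissible for $m$, put $y_j=\max\{0,c'-jme\}$ and define
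\begin{equation} \label{W}
W(c',b,\ell)=\prod_{j=0}^sW_j,\qquad
W_j=
\begin{cases}
\omega(y_j-z_j)&\text{if }j\in\{r(c'),s\},\\
1&\text{if }j\notin\{r(c'),s\}\text{ and }z_j\le y_j,\\
0&\text{if }j\notin\{r(c'),s\}\text{ and }z_j>y_j.
\end{cases}
\end{equation}

\begin{prop} \label{Tformula}
If $c$ is odd and $a$ has level $\ell<2e$, then
\begin{equation} \label{Tsum}
\fT(n,c;a)=(q-1)\sum_{c',\,b}q^{(b-1)/2}\,N_F(m,c')\,
\bigl(1-W(c',b,\ell)\bigr),
\end{equation}
where the sum is over the pairs with $2c'+b=c$, $0<b<ne$, and $c'$
admissible for $m$.
\end{prop}

\begin{proof}
In (\ref{Tdef}) the integer $b$ is odd. By Lemma~\ref{quadratic} and
(\ref{Serre}), it suffices to show that the mean of (\ref{product}),
conditionally on $c(\Phi)=c'$, is $W(c',b,\ell)$. By
Proposition~\ref{Krasner}(i) the $I_j$ remain independent under this
condition. We have $I_j=y_j$ for $j\in\{r(c'),s\}$, and each other $I_j$
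is subject only to $I_j>y_j$. For such a $j$, if $z_j\le y_j$ then
$\omega(I_j-z_j)=1$. If $z_j>y_j$, then $z_j$ is a positive integer with
$r(z_j)=j$. Hence ${\bf P}(I_j=z_j)=(q-1){\bf P}(I_j>z_j)$, and
$\omega(I_j-z_j)$ has conditional mean $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion of the Case $p=2$} \label{conclude}

The next theorem, together with Theorem~\ref{main1} and (\ref{invert}),
completes the computation of $\fN(F,n,c;\delta)$.

\begin{thm} \label{main2}
Let $F$ have residue characteristic $2$, let $n=2m$, and let
$a\in F^\times$ have level $\ell$. \smallskip

(i) If $\ell=\infty$ then $N_F(n,c;a)=N_F(n,c)$. \smallskip

(ii) If $\ell=2e<\infty$ then $N_F(n,c;a)=(-1)^{c+1}N_F(n,c)$.
\smallskip

(iii) If $\ell<2e$ and $c$ is even then $N_F(n,c;a)=0$. \smallskip

(iv) If $\ell<2e$ and $c$ is odd then
\begin{equation}
\begin{split}
N_F(n,c;a)=\;&N_F(n,c)-\bigl(1+(-1)^\ell\bigr)\fS(n,c)\\
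&-(q-1)\sum_{c',\,b}q^{(b-1)/2}\,N_F(m,c')\,\bigl(1-W(c',b,\ell)\bigr).
\end{split}
\end{equation}
Here the sum is as in (\ref{Tsum}), and $N_F$, $\fS$ and $W$ are given
by (\ref{Nnc}), Proposition~\ref{Sformula} and (\ref{W}).
\end{thm}

\begin{proof}
In (i) $a$ is a square. In (ii) $F(\sqrt a)/F$ is the unramified
quadratic extension, so $\delta_{L/F}(a)=(-1)^{d(L/F)}$. Part (iii) is
Proposition~\ref{ceven}. Part (iv) follows from
Propositions~\ref{plan} and \ref{Tformula}, since a level less than $2e$
is even exactly when $\nu_F(a)$ is odd.
\end{proof}

By (a), the set of elements of level $\ell$ in $V_F$ has measure $1/2$
for $\ell=0$ and $\frac12(q-1)q^{-(\ell+1)/2}$ for odd $\ell<2e$. In
characteristic $0$ the levels $2e$ and $\infty$ each have measure
$\frac14q^{-e}$. The integral of a character $\delta$ over $\bar U_i$ is
the measure of $\bar U_i$ if $\delta$ is trivial on $\bar U_i$, and is
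$0$ otherwise. So (\ref{invert}) is an explicit sum over levels, and we
get the following.

\begin{cor}
Let $p=2$. The number $\fN(F,n,c;\delta)$ depends on $F$ only through
$q$ and $e$. For $\delta\ne1$ it depends on $\delta$ only through its
conductor.
\end{cor}

We can now state the mass formula. For $p=2$ and $a$ of level
$\ell<2e$, the level of $a$ in each $F_f$ is again $\ell$. Hence
$\Lambda(a;T)$ depends only on $\ell$, and we denote it by
$\Lambda_\ell(T)$.

\begin{thm} \label{main3}
Let $F$ be a nonarchimedean local field and let $n\ge2$. If $p\ne2$ then
$\fM(F,n;T)=\frac12\sum_{a\in V_F}[X^n]\Lambda(a;T)$. If $p=2$ then
$\fM(F,n;T)$ is the coefficient of $X^n$ in
\begin{equation} \label{massformula}
\Lambda_0(T)+(q-1)\sum_{0\le k<e}\frac{\Lambda_{2k+1}(T)}{q^{k+1}}
+\frac{\Lambda(1;T)+\Lambda(1;-T)}{2q^e},
\end{equation}
where the last term is omitted if $\text{\rm char}\,F=2$. The series
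$\Lambda$ are given explicitly by (\ref{Z}), (\ref{Lambda}) and
Theorems~\ref{main1} and \ref{main2}.
\end{thm}

\begin{proof}
Apply (\ref{Mint}). For $p\ne2$ we have $|V_F|=4$. For $p=2$ we use the
measures just listed. If $a$ has level $2e<\infty$, then
$\delta_{E/F}(a)=(-1)^{d(E/F)}$ for every \'etale algebra $E$, so that
$\Lambda(a;T)=\Lambda(1;-T)$.
\end{proof}

\begin{rem}
\rm
For $F={\mathbb Q}_2$ we get $\fM({\mathbb Q}_2,4;T)=1+T^4+4T^6+2T^8$.
The totally ramified quartic fields contribute $2T^6+2T^8$, in agreement
with \cite{Mon}. For $n=8$ the table below lists $N_F(8,c;a)$ for the odd
admissible $c$. Its last row is the number $\fN({\mathbb Q}_2,8,c;1)$ of
totally ramified octic fields with square discriminant.
\begin{equation*}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|rrrrrrrrrrrr}
c&1&3&5&7&9&11&13&15&17&19&21&23\\ \hline
\ell\ge2&1&2&4&8&16&16&32&32&64&64&64&64\\
\ell=1&1&2&4&0&8&16&16&32&32&64&0&-64\\
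\ell=0&1&0&2&4&0&8&16&16&0&32&32&0\\ \hline
\fN&8&8&24&32&48&96&160&192&192&384&256&0
\end{array}
\end{equation*}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case $\text{\rm char}\,F=2$} \label{char2}

Let $F={\mathbb F}_q((t))$ with $q$ even. The sums in
Theorem~\ref{main2} now become geometric series.

\begin{prop} \label{closed}
Let $n=2m$, let $a$ have finite level $\ell$, and put $w=qT^2$.
\smallskip

(i) If $m$ is odd, then $Z_F(n;a;T)=0$ for $\ell=0$, and for odd $\ell$
\begin{equation}
Z_F(n;a;T)=T^n\,\frac{q-1-(q-w)w^{(m\ell-1)/2}}{1-w}.
\end{equation}

(ii) If $m$ is even, then
\begin{equation}
Z_F(n;a;T)=\frac{(q-1)T^n}{1-w}
\biggl(1-\frac{(q-w)w^{1+m\ell/2}}{q-w^3}\biggr)
-2\xi\,T^n\,\frac{(q-1)(q+w^2)}{q-w^3},
\end{equation}
where $\xi=1$ if $\ell=0$, $4\parallel n$ and $q\equiv2\pmod3$, and
$\xi=0$ otherwise.
\end{prop}

\begin{proof}
In even degree the admissible integers are the positive odd ones, and
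$N_F(n,c)=(q-1)q^{(c-1)/2}$. Hence
$\sum_cN_F(n,c)T^c=(q-1)T/(1-w)$. For odd $\lambda>0$ we have
\begin{equation} \label{geometric}
\sum_{b>0\text{ odd}}(q-1)q^{(b-1)/2}\bigl(1-\omega(\lambda-b)\bigr)T^b
=\frac{T(q-w)w^{(\lambda-1)/2}}{1-w}.
\end{equation}
By (\ref{W}), $W(c',b,\ell)=\omega(m\ell+c'-b)$. If $m$ is odd then
$c'=0$. For $\ell=0$ we get $W=0$, and for odd $\ell$ we apply
(\ref{geometric}) with $\lambda=m\ell$. This gives (i). If $m$ is even,
we multiply (\ref{geometric}) for $\lambda=m\ell+c'$ by
$(q-1)q^{(c'-1)/2}T^{2c'}$ and sum over odd $c'>0$. The result is
\begin{equation}
\sum_c\fT(n,c;a)T^c=\frac{(q-1)T}{1-w}\cdot
\frac{(q-w)w^{1+m\ell/2}}{q-w^3}.
\end{equation}
Finally, the sum of $q^{\lfloor c/3\rfloor}T^c$ over the positive $c$
prime to $6$ is $T(q+w^2)/(q-w^3)$. This gives (ii).
\end{proof}

Put $Q=q^{-1}$ and $\epsilon=(\frac q3)$. Let $\gamma_m=(m-1)/2$ for odd
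$m$, and $\gamma_m=m/2+1$ for even $m$. Define
\begin{align}
\Pi_0&=\prod_{k\ge0}\Bigl(1+\Bigl(\frac q{2k+1}\Bigr)Q^kX^{2k+1}\Bigr)
\prod_{k\ge1}\frac1{(1-\epsilon^kQ^{2k-1}X^{4k})
(1-\epsilon^kQ^{2k}X^{4k})},\\
\Pi_1&=\prod_{k\ge0}\frac1{1-Q^kX^{2k+1}}\,
\prod_{m\ge1}\frac{(1-Q^mX^{2m})^{m-\gamma_m}}
{(1-Q^{m-1}X^{2m})^{\gamma_m}},\\
\Pi&=\prod_{m\ge1}\biggl(\frac{1-Q^mX^{2m}}{1-Q^{m-1}X^{2m}}\biggr)^m.
\end{align}

\begin{thm} \label{main4}
Let $F={\mathbb F}_q((t))$ with $q$ even, and let $n\ge2$. The series
$\fM(F,n;T)$ converges at $T=q^{-1/2}$, and
\begin{equation} \label{final}
\fM(F,n;q^{-1/2})=[X^n]\biggl(\Pi_0+\frac{(1-Q)\,\Pi_1}{1-Q\,\Pi}\biggr).
\end{equation}
\end{thm}

\begin{proof}
For $0<T<q^{-1/2}$ the series $Z_{F_f}(n;1;T^f)$ converge, and they
dominate the series $Z_{F_f}(n;a;T^f)$. So Theorem~\ref{main3} holds as
an identity of real numbers in this range. In Proposition~\ref{closed}
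the apparent poles at $w=1$ cancel. By the mean value theorem, for fixed
$q$ and $n$ the functions there are $O(1+\ell)$ uniformly for
$0\le w\le1$. Hence $[X^n]\Lambda_\ell(T)=O((1+\ell)^n)$ uniformly in
$T$. We may therefore let $T$ increase to $q^{-1/2}$, using monotone
convergence for $\fM$ and dominated convergence in (\ref{massformula}).

At $w=1$, Theorem~\ref{main1}(iv) and Proposition~\ref{closed} give the
following values of $Z_F(n;a;T)$:
\begin{equation}
\begin{cases}
(\frac qn)^{\nu_F(a)}\,Q^{(n-1)/2}&\text{if $n$ is odd},\\
0&\text{if }\ell=0,\ 2\parallel n,\\
\epsilon^k(Q^{2k-1}+Q^{2k})&\text{if }\ell=0,\ n=4k,\\
(mk+\gamma_m)Q^{m-1}-(mk+m-\gamma_m)Q^m&\text{if }\ell=2k+1,\ n=2m.
\end{cases}
\end{equation}
Passing from $(F,T)$ to $(F_f,T^f)$ raises $Q$, $\epsilon$ and
$(\frac qn)$ to the $f$th power. Substituting into (\ref{Lambda}), we
find that $\Lambda_0$ tends to $\Pi_0$ and $\Lambda_{2k+1}$ tends to
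$\Pi_1\Pi^k$. The coefficient of $\Lambda_{2k+1}$ in
(\ref{massformula}) is $(1-Q)Q^k$, and summing over $k$ gives
(\ref{final}).
\end{proof}

\begin{cor} \label{Euler}
For each $n\ge2$ there is a polynomial $R_n$ with integer coefficients
such that $\sharp_{\rm st}({\mathbb A}^n/A_n)=R_n(q)$ in characteristic
$2$ whenever $q$ is a power of $4$. The stringy Euler number $R_n(1)$ is
the coefficient of $X^n$ in
\begin{equation} \label{Eulerseries}
\biggl(1+\frac1{1-\sum_{k\ge1}\sigma(k)X^{2k}}\biggr)
\prod_{k\ge1}\frac{1+X^{2k-1}}{(1-X^{4k})^2},
\end{equation}
where $\sigma(k)$ is the sum of the divisors of $k$. In particular,
$R_n(1)\ge2^{\lfloor n/2\rfloor-1}$.
\end{cor}

\begin{proof}
Since $q$ is a square, all the Jacobi symbols equal $1$. Regard $Q$ as
an indeterminate. As $\Pi=1$ at $Q=1$, we have $\Pi=1+(1-Q)H$ with
$H\in X^2{\mathbb Z}[Q][[X]]$. The series in (\ref{final}) is then
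$\Pi_0+\Pi_1/(1-QH)$. Its coefficient of $X^n$ lies in ${\mathbb Z}[Q]$
and has degree at most $n/2$, so the first assertion follows from
(\ref{McKay}). At $Q=1$ both $\Pi_0$ and $\Pi_1$ reduce to the product
in (\ref{Eulerseries}), and
\begin{equation}
H=-\frac{\partial\log\Pi}{\partial Q}
=\sum_{m\ge1}\frac{mX^{2m}}{1-X^{2m}}=\sum_{k\ge1}\sigma(k)X^{2k}.
\end{equation}
Since $\sigma(k)\ge1$, the coefficient of $X^{2k}$ in $1/(1-H)$ is at
least $2^{k-1}$. The product has nonnegative coefficients and begins
with $1+X$, so the inequality follows.
\end{proof}

\begin{rem}
\rm
The first few of these polynomials are
\begin{equation}
R_4=q^4+6q^3+3q^2,\quad R_5=q^5+5q^4+5q^3,\quad
R_6=q^6+5q^5+9q^4+q^3.
\end{equation}
The value $R_4(1)=10$ is the Euler number of Fan's crepant resolution
\cite{Fan}. In characteristic $0$, Batyrev's theorem \cite{Bat}
identifies the stringy Euler number of ${\mathbb A}^n/A_n$ with the
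number of conjugacy classes of $A_n$, which is $\exp(O(\sqrt n))$. By
Corollary~\ref{Euler}, in characteristic $2$ the ratio of these two
numbers grows exponentially.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
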